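# A Short Proof of the Spectral Efficiency Expressions for Cell-Free Massive MIMO with Rician Fading and Phase Shifts

Claude

*Autonomous unpublished manuscript*

**Abstract**—Özdogan, Björnson, and Zhang obtained closed-form uplink (UL) and downlink (DL) spectral efficiency (SE) expressions for cell-free massive multiple-input multiple-output (MIMO) with randomly phase-shifted Rician channels. Their proofs evaluate fourth-order moments case by case, separately for three channel estimators. This paper derives all of these expressions from one scalar identity: the product of a conjugated channel estimate and a channel has variance equal to the product of their powers, minus the square of the line-of-sight (LoS) contribution to its mean. The identity follows by multiplying out and observing that the terms are uncorrelated. Estimation errors are never introduced, and the only higher-order statistic needed is the variance of an exponential random variable.

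## I. Introduction

In cell-free massive MIMO, many distributed access points (APs) serve the same user equipments (UEs) with locally estimated channels [2]. Maximum-ratio (MR) processing is attractive in this setting because its SE can be written in closed form. The weights for large-scale fading decoding (LSFD) can then be computed from channel statistics [3].

Özdogan, Björnson, and Zhang [1] carried out this analysis for Rician channels with a random LoS phase. Their principal result, [1, Th. 1], gives the UL SE and the optimal LSFD weights for the phase-aware minimum mean square error (MMSE) estimator. Companion results cover the linear MMSE (LMMSE) and least-squares (LS) estimators and two DL modes. The channels are not Gaussian, and the proofs distinguish equal from distinct APs and classify the UEs by their pilots. There are six cases for the MMSE estimator and four for each of the other two [1, App. C–E].

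Later extensions keep this organization. Demir and Björnson [4] treat multi-antenna APs with LMMSE and LS estimation, and list the moments by AP pair and pilot assignment. Wang *et al.* [5] add spatial correlation and refer to the steps of [1] for the phase-aware computation. The bilinear equalizers of [6] are also analyzed by cases. Imperfect phase tracking is studied in [7] and is not considered here.

The ingredients used below are classical. Adding variances over independent APs is standard in the Rayleigh fading analysis of [2]. The variance of a quadratic form in independent variables is known to differ from its Gaussian value by a fourth-cumulant term; see Bai and Silverstein [8]. Lemma 1 below is a rank-one relative of that formula, and it is proved directly. The negative LoS term that it produces is already visible in the final expressions of [1] and [5]. What is new is the derivation:

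- Each estimate is expanded in the LoS and scattered components of the channel that it multiplies. One identity then covers the desired UE, the UEs that share its pilot, and all other UEs.
- The three estimators become three rows of a table of coefficients. Theorems 1–6 of [1] and its non-coherent DL expressions follow by substitution, and no lemma of [1] is used.

The complete proof of the principal result consists of Appendix A, the proof of Lemma 3, and the first paragraph of Appendix B.

*Notation:* The operator $\mathrm{diag}$ turns a list into a diagonal matrix, and a matrix into the vector of its diagonal entries. For complex $X$, $\mathrm{Var}\{X\}=\mathbb E\{|X-\mathbb E\{X\}|^2\}$. The Kronecker delta is $\delta_{k,l}$.

## II. System Model

We use the model of [1], with $M$ APs and $K$ UEs that have one antenna each. The channel between AP $m$ and UE $k$ is

$$
h_{m,k}=\mu_{m,k}+g_{m,k},\qquad \mu_{m,k}=\bar h_{m,k}e^{j\varphi_{m,k}},
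\tag{1}
$$

where $\bar h_{m,k}\ge0$ is deterministic, $\varphi_{m,k}\sim\mathcal U[-\pi,\pi]$, and $g_{m,k}\sim\mathcal N_{\mathbb C}(0,\beta_{m,k})$. All phases, scattered components, noise samples, and data symbols are mutually independent. The channel power is $\beta'_{m,k}=\bar h_{m,k}^2+\beta_{m,k}>0$. We write $\mathbf h_k=[h_{1,k},\dots,h_{M,k}]^T$ and

$$
\mathbf L_k=\mathrm{diag}(\bar h_{1,k}^2,\dots,\bar h_{M,k}^2),\quad
\mathbf R_k=\mathrm{diag}(\beta_{1,k},\dots,\beta_{M,k}),\quad
\mathbf R'_k=\mathbf L_k+\mathbf R_k .
$$

A coherence block has $\tau_c$ samples: $\tau_p$ for pilots, $\tau_u$ for UL data, and $\tau_d$ for DL data. The noise powers $\sigma^2_{\rm ul}$ and $\sigma^2_{\rm dl}$ are positive.

As in [1], SE refers to the use-and-then-forget bound, which rests on the following standard fact [9, Cor. 1.3]. Suppose $y=bx+\eta$, where $b$ is deterministic, $x\sim\mathcal N_{\mathbb C}(0,p)$, and $\eta$ has zero mean and is uncorrelated with $x$. Then the rate $\log_2(1+\gamma)$ is achievable, with the effective signal-to-interference-and-noise ratio (SINR)

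$$
\gamma=\frac{p|b|^2}{\mathbb E\{|y|^2\}-p|b|^2}.
\tag{2}
$$

## III. Uplink Channel Estimation

Any two pilots are identical or orthogonal. Let $\mathcal P_k$ be the set of UEs with the same pilot as UE $k$, and put $\mathcal P_k^\circ=\mathcal P_k\setminus\{k\}$. Let $\chi_{k,l}$ be one if $l\in\mathcal P_k$ and zero otherwise. With pilot powers $\hat p_l>0$, despreading at AP $m$ yields

$$
y^p_{m,k}=\sum_{l\in\mathcal P_k}\sqrt{\hat p_l}\,\tau_p h_{m,l}+n^p_{m,k},\qquad n^p_{m,k}\sim\mathcal N_{\mathbb C}(0,\tau_p\sigma^2_{\rm ul}).
$$

Its LoS part is $\bar y^p_{m,k}=\sum_{l\in\mathcal P_k}\sqrt{\hat p_l}\,\tau_p\mu_{m,l}$. Since the summands are independent with zero mean,

$$
\mathbb E\{|y^p_{m,k}-\bar y^p_{m,k}|^2\}=\tau_p\lambda_{m,k},\qquad
\mathbb E\{|y^p_{m,k}|^2\}=\tau_p\lambda'_{m,k},
\tag{3}
$$

where

$$
\lambda_{m,k}=\sum_{l\in\mathcal P_k}\hat p_l\tau_p\beta_{m,l}+\sigma^2_{\rm ul},\qquad
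\lambda'_{m,k}=\sum_{l\in\mathcal P_k}\hat p_l\tau_p\beta'_{m,l}+\sigma^2_{\rm ul}.
$$

Set $\boldsymbol\Lambda_k=\mathrm{diag}(\lambda_{1,k},\dots,\lambda_{M,k})^{-1}$ and $\boldsymbol\Omega_k=\mathbf R_k\boldsymbol\Lambda_k\mathbf R_k$. Define $\boldsymbol\Lambda'_k$ and $\boldsymbol\Omega'_k$ in the same way from the primed quantities.

### A. Phase-aware MMSE, LMMSE, and LS Channel Estimators

The estimators in [1] are

$$
\begin{aligned}
\hat h^{\rm mmse}_{m,k}&=\mu_{m,k}+\frac{\sqrt{\hat p_k}\,\beta_{m,k}}{\lambda_{m,k}}\,(y^p_{m,k}-\bar y^p_{m,k}),\\
\hat h^{\rm lmmse}_{m,k}&=\frac{\sqrt{\hat p_k}\,\beta'_{m,k}}{\lambda'_{m,k}}\,y^p_{m,k},\qquad
\hat h^{\rm ls}_{m,k}=\frac{y^p_{m,k}}{\sqrt{\hat p_k}\,\tau_p}.
\end{aligned}
\tag{4}
$$

We use only these formulas, and no optimality property. Fix one of the estimators, call it $v_{m,k}$, and let $\mathbf v_k=[v_{1,k},\dots,v_{M,k}]^T$.

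Each estimate is a real linear combination of the LoS components, scattered components, and pilot noise at its own AP. Thus, for any UE $l$,

$$
v_{m,k}=c_{m,k,l}\,\mu_{m,l}+q_{m,k,l}\,g_{m,l}+u_{m,k,l},
\tag{5}
$$

where $u_{m,k,l}$ collects the other UEs and the noise. It has zero mean and is independent of $(\mu_{m,l},g_{m,l})$.

Let $\mathbf C_{k,l}$, $\mathbf Q_{k,l}$, and $\mathbf Z_k$ be the diagonal matrices with $m$th entries $c_{m,k,l}$, $q_{m,k,l}$, and $\mathbb E\{|v_{m,k}|^2\}$. They are listed in Table I. The coefficients are read off from (4). The powers follow from (3) and the independence of $\mu_{m,k}$ and $y^p_{m,k}-\bar y^p_{m,k}$. In every row, $\mathbf Z_k$ is positive definite.

**Table I. Coefficients and powers of the estimators**

| Estimator | $\mathbf C_{k,l}$ | $\mathbf Q_{k,l}$ | $\mathbf Z_k$ |
|---|---|---|---|
| MMSE | $\delta_{k,l}\mathbf I$ | $\chi_{k,l}\sqrt{\hat p_k\hat p_l}\,\tau_p\mathbf R_k\boldsymbol\Lambda_k$ | $\mathbf L_k+\hat p_k\tau_p\boldsymbol\Omega_k$ |
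| LMMSE | $\chi_{k,l}\sqrt{\hat p_k\hat p_l}\,\tau_p\mathbf R'_k\boldsymbol\Lambda'_k$ | $\mathbf C_{k,l}$ | $\hat p_k\tau_p\boldsymbol\Omega'_k$ |
| LS | $\chi_{k,l}\sqrt{\hat p_l/\hat p_k}\,\mathbf I$ | $\mathbf C_{k,l}$ | $(\hat p_k\tau_p\boldsymbol\Lambda'_k)^{-1}$ |

### B. Product of an Estimate and a Channel

**Lemma 1.** Let $\mu$, $g$, and $u$ be independent, where $|\mu|=\bar h$ is constant, $g\sim\mathcal N_{\mathbb C}(0,\beta)$, and $u$ has zero mean and finite variance. If $h=\mu+g$ and $v=c\mu+qg+u$ with real $c$ and $q$, then

$$
\mathbb E\{v^*h\}=c\bar h^2+q\beta,\qquad
\mathrm{Var}\{v^*h\}=\mathbb E\{|v|^2\}\,\mathbb E\{|h|^2\}-(c\bar h^2)^2 .
\tag{6}
$$

**Lemma 2.** For each estimator in (4), the mean and variance of $v^*_{m,k}h_{m,l}$ are the $m$th diagonal entries of

$$
\mathbf B_{k,l}=\mathbf C_{k,l}\mathbf L_l+\mathbf Q_{k,l}\mathbf R_l,\qquad
\mathbf T_{k,l}=\mathbf Z_k\mathbf R'_l-(\mathbf C_{k,l}\mathbf L_l)^2,
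\tag{7}
$$

respectively. For every deterministic diagonal matrix $\mathbf A$,

$$
\begin{aligned}
\mathbb E\{\mathbf v_k^H\mathbf A^H\mathbf h_l\}&=\mathrm{tr}(\mathbf A^H\mathbf B_{k,l}),\\
\mathbb E\{|\mathbf v_k^H\mathbf A^H\mathbf h_l|^2\}&=|\mathrm{tr}(\mathbf A^H\mathbf B_{k,l})|^2+\mathrm{tr}(\mathbf A^H\mathbf T_{k,l}\mathbf A).
\end{aligned}
\tag{8}
$$

*Proof:* Both lemmas are proved in Appendix A. ∎

Table I shows that $\mathbf B_{k,l}=\mathbf 0$ whenever $l\notin\mathcal P_k$.

## IV. Uplink Data Transmission

UE $l$ sends $s_l\sim\mathcal N_{\mathbb C}(0,p_l)$. AP $m$ multiplies its received signal by $v^*_{m,k}$, and the results are combined with a deterministic LSFD vector $\mathbf a_k\in\mathbb C^M\setminus\{\mathbf 0\}$. If $\mathbf A_k$ is the diagonal matrix with diagonal $\mathbf a_k$, the output is

$$
\hat s_k=\mathbf v_k^H\mathbf A_k^H\Big(\sum_{l=1}^K\mathbf h_ls_l+\mathbf n\Big),\qquad \mathbf n\sim\mathcal N_{\mathbb C}(\mathbf 0,\sigma^2_{\rm ul}\mathbf I).
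$$

Applying (2) with $b=\mathbb E\{\mathbf v_k^H\mathbf A_k^H\mathbf h_k\}$ gives $\mathrm{SE}^{\rm ul}_k=\frac{\tau_u}{\tau_c}\log_2(1+\gamma_k^{\rm ul})$, where

$$
\gamma_k^{\rm ul}=\frac{p_k|\mathbb E\{\mathbf v_k^H\mathbf A_k^H\mathbf h_k\}|^2}
{\sum_{l=1}^Kp_l\mathbb E\{|\mathbf v_k^H\mathbf A_k^H\mathbf h_l|^2\}-p_k|\mathbb E\{\mathbf v_k^H\mathbf A_k^H\mathbf h_k\}|^2+\sigma^2_{\rm ul}\mathbb E\{\|\mathbf A_k\mathbf v_k\|^2\}}.
\tag{9}
$$

**Lemma 3.** Put $\mathbf b_{k,l}=\mathrm{diag}(\mathbf B_{k,l})$, $\mathbf b_k=\mathbf b_{k,k}$, and

$$
\boldsymbol\Gamma_k=\sum_{l=1}^Kp_l\mathbf T_{k,l}+\sum_{l\in\mathcal P_k^\circ}p_l\mathbf b_{k,l}\mathbf b_{k,l}^H+\sigma^2_{\rm ul}\mathbf Z_k .
\tag{10}
$$

Then

$$
\gamma_k^{\rm ul}=\frac{p_k|\mathbf a_k^H\mathbf b_k|^2}{\mathbf a_k^H\boldsymbol\Gamma_k\mathbf a_k}.
\tag{11}
$$

The SE is maximized by $\mathbf a_k=\boldsymbol\Gamma_k^{-1}\mathbf b_k$, and its maximum is

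$$
\mathrm{SE}_k^{\rm ul}=\frac{\tau_u}{\tau_c}\log_2\!\big(1+p_k\mathbf b_k^H\boldsymbol\Gamma_k^{-1}\mathbf b_k\big).
\tag{12}
$$

*Proof:* Insert (8) and $\mathbb E\{\|\mathbf A_k\mathbf v_k\|^2\}=\mathbf a_k^H\mathbf Z_k\mathbf a_k$ into (9). The squared mean with $l=k$ cancels in the denominator, which leaves (11). The diagonal entries of $\mathbf T_{k,l}$ are variances, so $\boldsymbol\Gamma_k\succeq\sigma^2_{\rm ul}\mathbf Z_k\succ\mathbf 0$. The Cauchy–Schwarz inequality gives

$$
|\mathbf a_k^H\mathbf b_k|^2\le(\mathbf a_k^H\boldsymbol\Gamma_k\mathbf a_k)(\mathbf b_k^H\boldsymbol\Gamma_k^{-1}\mathbf b_k),
$$

with equality at $\mathbf a_k=\boldsymbol\Gamma_k^{-1}\mathbf b_k$. ∎

### A. Uplink Spectral Efficiency with the Phase-aware MMSE Estimator

**Theorem 1** ([1, Th. 1]). Let $v_{m,k}=\hat h^{\rm mmse}_{m,k}$ and $\mathbf Z_k=\mathbf L_k+\hat p_k\tau_p\boldsymbol\Omega_k$. For every LSFD vector,

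$$
\gamma_k^{\rm ul}=\frac{p_k|\mathrm{tr}(\mathbf A_k\mathbf Z_k)|^2}
{\displaystyle\sum_{l=1}^Kp_l\,\mathrm{tr}(\mathbf A_k^H\mathbf R'_l\mathbf Z_k\mathbf A_k)
+\sum_{l\in\mathcal P_k^\circ}p_l\hat p_k\hat p_l\tau_p^2|\mathrm{tr}(\mathbf A_k\mathbf R_l\boldsymbol\Lambda_k\mathbf R_k)|^2
+\mathrm{tr}\big(\mathbf A_k^H(\sigma^2_{\rm ul}\mathbf Z_k-p_k\mathbf L_k^2)\mathbf A_k\big)}.
\tag{13}
$$

Equivalently, (11) holds with $\mathbf b_k=\mathrm{diag}(\mathbf Z_k)$ and

$$
\boldsymbol\Gamma_k=\sum_{l=1}^Kp_l\mathbf R'_l\mathbf Z_k+\sum_{l\in\mathcal P_k^\circ}p_l\hat p_k\hat p_l\tau_p^2\,\mathbf z_{k,l}\mathbf z_{k,l}^H-p_k\mathbf L_k^2+\sigma^2_{\rm ul}\mathbf Z_k,
\tag{14}
$$

where $\mathbf z_{k,l}=\mathrm{diag}(\mathbf R_l\boldsymbol\Lambda_k\mathbf R_k)$. The vector $\mathbf a_k=\boldsymbol\Gamma_k^{-1}\mathbf b_k$ is optimal and attains (12).

*Proof:* See Appendix B. ∎

### B. Uplink Spectral Efficiency with the LMMSE and LS Estimators

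**Theorem 2** ([1, Th. 2 and 3]). For the LMMSE estimator, (11) and (12) hold with $\mathbf b_k=\hat p_k\tau_p\,\mathrm{diag}(\boldsymbol\Omega'_k)$ and

$$
\boldsymbol\Gamma_k=\hat p_k\tau_p\boldsymbol\Omega'_k\Big(\sum_{l=1}^Kp_l\mathbf R'_l+\sigma^2_{\rm ul}\mathbf I\Big)
+\hat p_k\tau_p^2\Big[\sum_{l\in\mathcal P_k^\circ}p_l\hat p_l\mathbf d_{k,l}\mathbf d_{k,l}^H-\sum_{l\in\mathcal P_k}p_l\hat p_l(\mathbf R'_k\boldsymbol\Lambda'_k\mathbf L_l)^2\Big],
\tag{15}
$$

where $\mathbf d_{k,l}=\mathrm{diag}(\mathbf R'_l\boldsymbol\Lambda'_k\mathbf R'_k)$. For the LS estimator, they hold with $\mathbf b_l=\mathrm{diag}(\mathbf R'_l)$ for all $l$ and

$$
\boldsymbol\Gamma_k=(\hat p_k\tau_p\boldsymbol\Lambda'_k)^{-1}\Big(\sum_{l=1}^Kp_l\mathbf R'_l+\sigma^2_{\rm ul}\mathbf I\Big)
+\frac1{\hat p_k}\Big[\sum_{l\in\mathcal P_k^\circ}p_l\hat p_l\mathbf b_l\mathbf b_l^H-\sum_{l\in\mathcal P_k}p_l\hat p_l\mathbf L_l^2\Big].
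\tag{16}
$$

With optimal LSFD, the two estimators give the same SE.

*Proof:* See Appendix C. ∎

## V. Coherent Downlink Transmission

Let $\boldsymbol\Pi_k=\mathrm{diag}(\rho_{1,k},\dots,\rho_{M,k})$ contain the DL powers assigned to UE $k$, and put $\mathbf D_k=\boldsymbol\Pi_k\mathbf Z_k^{-1}$. The APs send a common symbol $\varsigma_l\sim\mathcal N_{\mathbb C}(0,1)$ to UE $l$ with the precoder $\mathbf w_l=\mathbf D_l^{1/2}\mathbf v_l$. UE $k$ observes $\sum_l\mathbf h_k^H\mathbf w_l\varsigma_l$ plus noise. By (2), the SE is $\frac{\tau_d}{\tau_c}\log_2(1+\gamma_k^{\rm coh})$ with

$$
\gamma_k^{\rm coh}=\frac{|\mathbb E\{\mathbf w_k^H\mathbf h_k\}|^2}{\sum_{l=1}^K\mathbb E\{|\mathbf w_l^H\mathbf h_k|^2\}-|\mathbb E\{\mathbf w_k^H\mathbf h_k\}|^2+\sigma^2_{\rm dl}}.
$$

Each expectation is given by (8), with $k$ and $l$ interchanged and $\mathbf A=\mathbf D_l^{1/2}$. Hence

$$
\gamma_k^{\rm coh}=\frac{|\mathrm{tr}(\mathbf D_k^{1/2}\mathbf B_{k,k})|^2}
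{\sum_{l=1}^K\mathrm{tr}(\mathbf D_l\mathbf T_{l,k})+\sum_{l\in\mathcal P_k^\circ}|\mathrm{tr}(\mathbf D_l^{1/2}\mathbf B_{l,k})|^2+\sigma^2_{\rm dl}}.
\tag{17}
$$

**Theorem 3** ([1, Th. 4–6]). For the phase-aware MMSE, LMMSE, and LS estimators, $\gamma_k^{\rm coh}$ equals, respectively,

$$
\frac{|\mathrm{tr}(\mathbf D_k^{1/2}\mathbf Z_k)|^2}
{\displaystyle\sum_{l=1}^K\mathrm{tr}(\mathbf D_l\mathbf R'_k\mathbf Z_l)
+\sum_{l\in\mathcal P_k^\circ}\hat p_k\hat p_l\tau_p^2|\mathrm{tr}(\mathbf D_l^{1/2}\mathbf R_k\boldsymbol\Lambda_l\mathbf R_l)|^2
-\mathrm{tr}(\mathbf D_k\mathbf L_k^2)+\sigma^2_{\rm dl}},
\tag{18}
$$

$$
\frac{\hat p_k^2\tau_p^2|\mathrm{tr}(\mathbf D_k^{1/2}\boldsymbol\Omega'_k)|^2}
{\displaystyle\sum_{l=1}^K\hat p_l\tau_p\mathrm{tr}(\mathbf D_l\mathbf R'_k\boldsymbol\Omega'_l)
+\hat p_k\tau_p^2\Big[\sum_{l\in\mathcal P_k^\circ}\hat p_l|\mathrm{tr}(\mathbf D_l^{1/2}\mathbf R'_k\boldsymbol\Lambda'_l\mathbf R'_l)|^2
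-\sum_{l\in\mathcal P_k}\hat p_l\,\mathrm{tr}\big(\mathbf D_l(\mathbf R'_l\boldsymbol\Lambda'_l\mathbf L_k)^2\big)\Big]+\sigma^2_{\rm dl}},
\tag{19}
$$

$$
\frac{|\mathrm{tr}(\mathbf D_k^{1/2}\mathbf R'_k)|^2}
{\displaystyle\sum_{l=1}^K\frac{\mathrm{tr}(\mathbf D_l(\boldsymbol\Lambda'_l)^{-1}\mathbf R'_k)}{\hat p_l\tau_p}
+\sum_{l\in\mathcal P_k^\circ}\frac{\hat p_k}{\hat p_l}|\mathrm{tr}(\mathbf D_l^{1/2}\mathbf R'_k)|^2
-\sum_{l\in\mathcal P_k}\frac{\hat p_k}{\hat p_l}\mathrm{tr}(\mathbf D_l\mathbf L_k^2)+\sigma^2_{\rm dl}}.
\tag{20}
$$

*Proof:* See Appendices B and C. ∎

## VI. Non-coherent Downlink Transmission

AP $m$ now sends its own symbol $\varsigma_{m,l}\sim\mathcal N_{\mathbb C}(0,\rho_{m,l})$ to UE $l$, using $w_{m,l}=v_{m,l}/\sqrt{\mathbb E\{|v_{m,l}|^2\}}$. UE $k$ receives the total power

$$
N_0=\sum_{m,l}\rho_{m,l}\mathbb E\{|h^*_{m,k}w_{m,l}|^2\}+\sigma^2_{\rm dl}.
$$

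As in [1], it decodes its $M$ streams in turn and subtracts $\mathbb E\{h^*_{m,k}w_{m,k}\}\varsigma_{m,k}$ after step $m$. The power that remains is

$$
N_m=N_{m-1}-\rho_{m,k}|\mathbb E\{h^*_{m,k}w_{m,k}\}|^2 .
$$

By (2), step $m$ achieves the rate $\log_2(N_{m-1}/N_m)$. The sum telescopes, so the SE is $\frac{\tau_d}{\tau_c}\log_2(1+\gamma_k^{\rm nc})$ with $\gamma_k^{\rm nc}=(N_0-N_M)/N_M$. The means and variances in Lemma 2 give

$$
\gamma_k^{\rm nc}=\frac{\mathrm{tr}(\mathbf D_k\mathbf B_{k,k}^2)}
{\sum_{l=1}^K\mathrm{tr}\big(\mathbf D_l(\mathbf T_{l,k}+\mathbf B_{l,k}^2)\big)-\mathrm{tr}(\mathbf D_k\mathbf B_{k,k}^2)+\sigma^2_{\rm dl}}.
\tag{21}
$$

**Theorem 4** ([1, Sec. VI]). For the phase-aware MMSE estimator,

$$
\gamma_k^{\rm nc}=\frac{\mathrm{tr}(\boldsymbol\Pi_k\mathbf Z_k)}
{\displaystyle\sum_{l=1}^K\mathrm{tr}(\boldsymbol\Pi_l\mathbf R'_k)
+\sum_{l\in\mathcal P_k^\circ}\hat p_k\hat p_l\tau_p^2\,\mathrm{tr}\big(\boldsymbol\Pi_l(\mathbf R_k\boldsymbol\Lambda_l\mathbf R_l)^2\mathbf Z_l^{-1}\big)
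-\mathrm{tr}(\boldsymbol\Pi_k\mathbf L_k^2\mathbf Z_k^{-1})+\sigma^2_{\rm dl}}.
\tag{22}
$$

For both the LMMSE and LS estimators,

$$
\gamma_k^{\rm nc}=\frac{\hat p_k\tau_p\mathrm{tr}(\boldsymbol\Pi_k\boldsymbol\Omega'_k)}
{\displaystyle\sum_{l=1}^K\mathrm{tr}(\boldsymbol\Pi_l\mathbf R'_k)
+\hat p_k\tau_p\sum_{l\in\mathcal P_k}\mathrm{tr}\big(\boldsymbol\Pi_l\boldsymbol\Lambda'_l(\mathbf R_k^2+2\mathbf R_k\mathbf L_k)\big)
-\hat p_k\tau_p\mathrm{tr}(\boldsymbol\Pi_k\boldsymbol\Omega'_k)+\sigma^2_{\rm dl}}.
\tag{23}
$$

*Proof:* See Appendices B and C. ∎

**Remark 1.** The LMMSE and LS expressions are printed at greater length in [1]. To recover that form from (15), (16), (19), and (20), use

$$
-\mathbf L_l^2=\mathbf R_l^2+2\mathbf L_l\mathbf R_l-(\mathbf R'_l)^2,\qquad
(\mathbf R'_k\boldsymbol\Lambda'_k)^2=\boldsymbol\Lambda'_k\boldsymbol\Omega'_k,
$$

and add and subtract the squared mean with $l=k$. Three misprints in [1] are corrected above:

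- The LS estimator contains $\hat p_k$, not $p_k$.
- The subtracted signal term in [1, Th. 5] contains $\mathbf D_k^{1/2}$, not $\mathbf D_k$.
- The subtracted term in (23) is a trace.

## VII. Conclusion

The UL and DL expressions of [1] all follow from the identity (6). The LoS power does not fluctuate, so one term is absent from the product of powers, and this accounts for every negative $\mathbf L^2$ term above. The argument uses the phase distribution only through $\mathbb E\{e^{j\varphi_{m,k}}\}=0$. All four theorems therefore hold for any independent phases with this property.

## Appendix A: Proof of Lemmas 1 and 2

Multiplying out gives

$$
v^*h=(c\bar h^2+q\beta)+q(|g|^2-\beta)+c\,\mu^*g+q\,\mu g^*+u^*h .
\tag{24}
$$

The last four terms have zero mean, which proves the first formula in (6).

These four terms are also pairwise uncorrelated. The term $u^*h$ is uncorrelated with the other three because $u$ has zero mean and is independent of $(\mu,g)$. Replacing $g$ by $jg$ preserves the distribution of $(\mu,g)$ and multiplies those three terms by $1$, $j$, and $-j$. Each covariance between two of them thus equals itself times a number other than one, so it is zero.

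The variances therefore add. Since $|g|^2$ is exponential with variance $\beta^2$,

$$
\begin{aligned}
\mathrm{Var}\{v^*h\}&=q^2\beta^2+c^2\bar h^2\beta+q^2\bar h^2\beta+\mathbb E\{|u|^2\}(\bar h^2+\beta)\\
&=\big(c^2\bar h^2+q^2\beta+\mathbb E\{|u|^2\}\big)(\bar h^2+\beta)-c^2\bar h^4 .
\end{aligned}
$$

The two factors are $\mathbb E\{|v|^2\}$ and $\mathbb E\{|h|^2\}$. This proves Lemma 1.

Applying Lemma 1 to (5) gives (7). The sum

$$
\mathbf v_k^H\mathbf A^H\mathbf h_l=\sum_{m=1}^M[\mathbf A]_{mm}^*\,v^*_{m,k}h_{m,l}
$$

has independent terms, because term $m$ involves only the channels and noise at AP $m$. Its mean is therefore $\mathrm{tr}(\mathbf A^H\mathbf B_{k,l})$ and its variance is $\mathrm{tr}(\mathbf A^H\mathbf T_{k,l}\mathbf A)$, which gives (8). ∎

## Appendix B: Proof of the UL and DL SE with the MMSE Estimator

The first row of Table I turns (7) into

$$
\mathbf B_{k,k}=\mathbf Z_k,\qquad
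\mathbf B_{k,l}=\sqrt{\hat p_k\hat p_l}\,\tau_p\mathbf R_l\boldsymbol\Lambda_k\mathbf R_k\ \ (l\in\mathcal P_k^\circ),\qquad
\mathbf T_{k,l}=\mathbf R'_l\mathbf Z_k-\delta_{k,l}\mathbf L_k^2 .
\tag{25}
$$

With these values, (10) is (14). For a real diagonal matrix $\mathbf X$, we have $|\mathbf a_k^H\mathrm{diag}(\mathbf X)|=|\mathrm{tr}(\mathbf A_k\mathbf X)|$ and $\mathbf a_k^H\mathbf X\mathbf a_k=\mathrm{tr}(\mathbf A_k^H\mathbf X\mathbf A_k)$. Hence (11) is (13). Lemma 3 supplies the optimal vector and its SE, so Theorem 1 is proved.

Interchanging $k$ and $l$ in (25) and substituting into (17) gives (18). The same substitution into (21), with $\mathbf D_l=\boldsymbol\Pi_l\mathbf Z_l^{-1}$, gives (22). ∎

## Appendix C: Proof of the UL and DL SE with the LMMSE and LS Estimators

For both estimators $\mathbf Q_{k,l}=\mathbf C_{k,l}$, so (7) reads

$$
\mathbf B_{k,l}=\mathbf C_{k,l}\mathbf R'_l,\qquad
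\mathbf T_{k,l}=\mathbf Z_k\mathbf R'_l-\mathbf C_{k,l}^2\mathbf L_l^2 .
\tag{26}
$$

With the second and third rows of Table I, (10) becomes (15) and (16), and (17) becomes (19) and (20).

Both rows satisfy $\mathbf Z_l^{-1}\mathbf C_{l,k}^2=\chi_{k,l}\hat p_k\tau_p\boldsymbol\Lambda'_l$. Hence

$$
\mathbf Z_k^{-1}\mathbf B_{k,k}^2=\hat p_k\tau_p\boldsymbol\Omega'_k,\qquad
\mathbf Z_l^{-1}(\mathbf T_{l,k}+\mathbf B_{l,k}^2)=\mathbf R'_k+\chi_{k,l}\hat p_k\tau_p\boldsymbol\Lambda'_l(\mathbf R_k^2+2\mathbf R_k\mathbf L_k),
$$

and (21) becomes (23).

Finally, (4) shows that the LMMSE vector $\mathbf v_k$ is the LS vector multiplied by the invertible diagonal matrix $\hat p_k\tau_p\mathbf R'_k\boldsymbol\Lambda'_k$. The SINR (9) depends on $\mathbf A_k$ and $\mathbf v_k$ only through $\mathbf A_k\mathbf v_k$. This factor can therefore be absorbed into $\mathbf A_k$, and the two maximal SEs coincide. ∎
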